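# Maximally nonassociative quasigroups and loops of all large orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that maximally nonassociative quasigroups exist for every order $n\ge 419$. We also prove that for every sufficiently large $n$ some loop of order $n$ has only the $3n^2-3n+1$ associative triples forced by its identity. No such loop of order greater than 1 appears to have been known. For large $n$ we determine exactly when the Grošek–Horák bound is attained, and we show that there are at least $(n/720)^{n^2}$ maximally nonassociative quasigroups on $n$ points. The main tool is a method for completing partial quasigroups without creating unforced associative triples.

## 1. Introduction

All structures in this paper are finite. A triple $(x,y,z)$ in a quasigroup $Q$ is *associative* if $(xy)z=x(yz)$. Let $a(Q)$ be the number of associative triples. Kepka [9] showed that $a(Q)\ge |Q|$. Equality holds exactly when all associative triples have $x=y=z$, and then $Q$ is idempotent. Such a quasigroup is *maximally nonassociative*, or **MN**.

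### Previous results

Grošek and Horák [8] proved that $a(Q)\ge 2n-i$ if $Q$ has order $n$ and $i$ idempotents. They conjectured that no MN quasigroup of order $n>1$ exists. Drápal and Valent [5] found one of order 9, and infinite families were constructed by Drápal and Lisoněk [3] and by Lisoněk [11]. The strongest existence theorem we know of is the following.

**Theorem A** (Drápal and Wanless [6]). *An MN quasigroup exists for every order $n\ge9$, except possibly when $n\in\{11,12,15,40,42,44,56,66,77,88,90,110\}$, or $n=2p_1$, or $n=2p_1p_2$, for odd primes $p_1\le p_2<2p_1$.*

Drápal and Wanless suspected that all large orders occur. They also asked for which orders the lower bounds for non-idempotent quasigroups are attained, and what symmetries an MN quasigroup can have.

In a loop, the $3n^2-3n+1$ triples containing the identity are associative. Drápal and Hora [2] constructed loops with $3n^2-2n$ associative triples when $n-1$ is a prime at least 13 or an even power of an odd prime. They noted that no loop of order $n>1$ seems to be known that attains $3n^2-3n+1$.

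### New results

**Theorem 1.** *There is an MN quasigroup of every order $n\ge419$.*

**Theorem 2.** *For every sufficiently large $n$ there is a loop of order $n$ in which $(xy)z\ne x(yz)$ whenever none of $x,y,z$ is the identity.*

**Theorem 3.** *Let $n$ be sufficiently large.*

*(a) For $0\le i\le n$, there is a quasigroup of order $n$ with exactly $i$ idempotents and exactly $2n-i$ associative triples if and only if $i\notin\{n-1,n-2\}$.*

*(b) Every integer between $n$ and $10^{-12}n^3$ equals $a(Q)$ for some quasigroup $Q$ of order $n$.*

The *local units* $e_y,f_y$ of $y$ are defined by $e_yy=y=yf_y$. They force a triple $(x,y,z)$ to be associative if
$$x=e_y=e_{yz},\qquad\text{or}\qquad z=f_y=f_{xy},\qquad\text{or}\qquad y=f_x=e_z. \tag{1}$$
As in the work of Drápal and Valent, we call these triples *elementary*. The next theorem says that a large completion need create no others.

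**Theorem 4.** *Let $P$ be a partial quasigroup in which every element has both local units. For every sufficiently large $n$, $P$ embeds in a quasigroup of order $n$ in which all new elements are idempotent, and every associative triple is elementary or already associative in $P$.*

In particular, an idempotent partial quasigroup whose associative triples all have $x=y=z$ embeds in MN quasigroups of all large orders.

**Theorem 5.** *For large $n$ there are at least $(n/720)^{n^2}$ MN quasigroups on a given $n$-set, and almost all of them have trivial autoparatopism group. Every finite group is the automorphism group of some MN quasigroup.*

There are only $n^{n^2}$ binary operations on an $n$-set, so this count is optimal up to the constant 720.

We do not settle all orders below 419, and we do not estimate the thresholds in Theorems 2–5. Some results that we quote rely on computation, but our proofs need no further computation.

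## 2. Preliminaries

### Configurations

We regard a partial quasigroup as its set of *cells* $(x,y,xy)$. The three coordinates are the row, column and symbol. A *configuration* in a set of cells is a tuple $(x,y,z,u,v,w)$ such that
$$C_1=(x,y,u),\quad C_2=(u,z,w),\quad C_3=(y,z,v),\quad C_4=(x,v,w)$$
all belong to the set. In a partial quasigroup, configurations correspond to associative triples. A configuration is *elementary* if $u=y$, or $v=y$, or $(u,v)=(x,z)$. This agrees with (1). In an idempotent quasigroup it means $x=y=z$, and in a loop it means that one of $x,y,z$ is the identity.

**Lemma 6.** *If two cells of a non-elementary configuration in a partial quasigroup coincide, then $x=y=z$ and $u=v$.*

*Proof.* The equalities $C_2=C_3$, $C_1=C_4$ and $C_2=C_4$ make the configuration elementary. If $C_1=C_2$, then $C_1=(x,y,x)$ and $C_4=(x,v,x)$, so $v=y$. Symmetrically, $C_3=C_4$ gives $u=y$. Only $C_1=C_3$ remains. ∎

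Each of the six positions $x,y,z,u,v,w$ lies in two of the four cells. We therefore view the positions as the edges of a complete graph on the cells:
$$x=C_1C_4,\quad w=C_4C_2,\quad z=C_2C_3,\qquad u=C_2C_1,\quad y=C_1C_3,\quad v=C_3C_4 .$$

Our constructions have *ordinary* points, partitioned into *fibres* indexed by $\mathbb Z_m$, and further *ideal* points. A cell is *ordinary* if its three entries are ordinary. For a configuration, let $F$ be the graph on $C_1,\dots,C_4$ whose edges are the positions holding ordinary points.

We use $(m,h)=(7,3)$ or $(17,4)$. A cell has *index* $t$ if its row, column and symbol, whenever ordinary, lie in the fibres $t$, $t+1$ and $t+h$ respectively.

**Lemma 7.** *Suppose that each cell in a component of $F$ has an index, and that the component is a cycle, or a path with both ends of index $0$. Then its edge set is a subset of $\{x,z,w\}$, or is $\{u,y,v\}$ or $\{u,y,v,w\}$.*

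*Proof.* The index is unchanged along $x,z,w$. Along $y,v,u$ it changes by $\pm1,\pm(h-1),\pm h$ respectively. The total change is zero, but no signed sum of one or two of $1,h-1,h$ vanishes modulo $m$. So none or all of $u,y,v$ occur. They form a spanning path, which only $w$ can close. ∎

### Quoted results

For an odd prime power $q$, let $Q_{a,b}$ be $\mathbb F_q$ with $x\circ y=x+a(y-x)$ if $y-x$ is a square, and $x\circ y=x+b(y-x)$ otherwise.

**(Q1)** Some $Q_{a,b}$ is an MN quasigroup if $q\ge13$ is prime or $q\in\{9,25,49,121\}$. For $q=17$ one can take $Q_{4,8}$ [6, §4]. For large $q$, at least $q^2/100$ pairs $(a,b)$ give an MN quasigroup [7].

**(Q2)** Let $(A,\circ)$ be MN and let $+$ be an abelian group operation on $A$. Let $(U,*)$ be an idempotent quasigroup and $c:U\to A$ an injection. Define $(i,x)(j,y)$ to be $(i,x\circ y)$ if $i=j$, and $(i*j,\,x+y+c(i))$ otherwise. Then $U\times A$ is MN [6, §2]. Direct products of MN quasigroups are also MN.

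**(Q3)** If $Q$ has order $n$, $i$ idempotents, and $\delta$ fixed-point-free left and right translations, then $a(Q)\ge 2n-i+\delta$. Some quasigroup has $n=8$, $i=0$ and $a(Q)=16$ [4].

**(Q4)** There is $\varepsilon>0$ with the following property [1, Theorem 1]. Let $P$ be a partial Latin square of order $q$ that uses each row, column and symbol at most $\varepsilon q$ times. Let $X$ be a set of triples, disjoint from $P$, at most $\varepsilon q$ of which have any two given coordinates. Then $P$ has a completion disjoint from $X$.

**(Q5)** A partial Latin square of order at least 6 that consists of one full row, one full column and a full set of occurrences of one symbol can be completed [10].

**(Q6)** Two graphs on $q$ vertices whose maximum degrees satisfy $2\Delta_1\Delta_2<q$ can be placed edge-disjointly on one set of $q$ vertices [14].

**(Q7)** There are at least $(q!)^{2q}q^{-q^2}\ge(q/e^2)^{q^2}$ Latin squares of order $q$ [12, Theorem 17.2]. At most $q^{(5/8+o(1))q^2}$ of them have a nontrivial autoparatopism [13].

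## 3. An explicit construction

Call $(A,+,\circ,\theta)$ *admissible* if:

- $(A,+)$ is an abelian group of odd order $q>1$, and $(A,\circ)$ is MN;
- $\theta$ is an automorphism of $(A,+)$ whose orbits on $A\setminus\{0\}$ all have even length;
- for all $x\ne y$,
$$x\circ y\ne x+\theta(y-x),\qquad x\circ y\ne y+\theta^{-1}(x-y). \tag{2}$$

Then $1-\theta$ is also an automorphism. Direct products of admissible structures are admissible.

**Lemma 8.** *Admissible structures exist of order $63$, and of every order that is coprime to $6$ and does not divide $385$.*

*Proof.* Take $q$ and $Q_{a,b}$ as in the first sentence of (Q1). Multiplication by $\theta\in\mathbb F_q^*$ satisfies (2) if $\theta\notin\{a,b,(1-a)^{-1},(1-b)^{-1}\}$. At least six elements of $\mathbb F_q^*$ have even order, so a suitable $\theta$ exists.

Next let $A$ be admissible and let $k\le |A|$ be coprime to 6. Apply (Q2) with $U=\mathbb Z_k$ and $i*j=(i+j)/2$, and use the automorphism $(-1,\theta)$. Its nonzero orbits have even length. For points with equal first coordinates, (2) is inherited from $A$. For $i\ne j$ it holds because $(i+j)/2\notin\{2i-j,2j-i\}$. So the order $k|A|$ occurs.

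This gives $63=7\cdot9$. For the other orders, start from the largest prime factor if it is at least 13, and otherwise from a factor $25$, $49$ or $121$. Then multiply by the remaining prime factors one at a time. ∎

Fix an admissible $A$ and a nonzero $g\in A$. On $\mathbb Z_7$ put $i*j=3j-2i$. Define a quasigroup $B$ on $\mathbb Z_7\times A$ by
$$(i,x)(j,y)=\begin{cases}(i,\ x\circ y)& j=i,\\ (i*j,\ x+y)& j-i\in\{1,2,4\},\\ (i*j,\ x+y+g)& j-i\in\{3,5,6\}.\end{cases}$$
It has pairwise disjoint transversals
$$T_d=\{((t,p),(t+1,p'),(t+3,p+p')):\ t\in\mathbb Z_7,\ \theta p+p'=d\}\qquad(d\in A).$$

Let $D\subseteq A$ satisfy $D\cap\theta D=\varnothing$, and let $R$ be an MN quasigroup on ideal points $\infty_d$, $d\in D$. We apply the classical prolongation construction. For each $d\in D$, replace every $(x,y,z)\in T_d$ by
$$(x,y,\infty_d),\qquad(x,\infty_d,z),\qquad(\infty_d,y,z).$$
Adding the cells of $R$ gives a quasigroup $Q$ of order $7|A|+|D|$.

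**Proposition 9.** *$Q$ is MN. Moreover, every ordinary cell of a configuration in $B\cup Q$ is idempotent or belongs to some $T_d$ with $d\in D$.*

*Proof.* Take a configuration in $B\cup Q$. No cell has exactly one ordinary entry. So $F$ is empty, complete, complete minus an edge, or a cycle. If $F$ is empty, the configuration lies in $R$.

*$F$ is complete.* The associative triples of $(\mathbb Z_7,*)$ are the triples $(i,j,i)$. Put $\delta=j-i$. The column fibre minus the row fibre equals $\delta,4\delta,-\delta,-2\delta$ in $C_1,C_2,C_3,C_4$ respectively. If $\delta\ne0$, one bracketing adds $2g$ and the other adds $0$, which is impossible. So the configuration lies in one fibre, and $x=y=z$.

*Exactly one position is ideal.* In the following table each letter denotes the fibre of its point. The middle column comes from the two cells through the ideal point.

| Ideal position | Relations | The other two cells give |
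|---|---|---|
| $x$ | $u=y+2,\ w=v+2$ | $w=v-4$ |
| $y$ | $u=x+3,\ v=z+2$ | $(x*z)-6=(x*z)+6$ |
| $z$ | $v=y+3,\ w=u+3$ | $w=u+9$ |
| $w$ | $z=u+1,\ v=x+1$ | $v=x+3$ |
| $u$ | $y=x+1,\ w=z+2$ | $w=2z-y+2$, so $y=z$ |
| $v$ | $z=y+1,\ w=x+3$ | $w=4x-3y+3$, so $x=y$ |

The first four rows are contradictions modulo 7. From now on the letters for ordinary points denote their $A$-coordinates. In these coordinates,
$$p\,\infty_d=(1-\theta)p+d,\qquad \infty_d\,p=p+\theta^{-1}(d-p).$$

If $u=\infty_d$, then $d=\theta x+y$ and $x+v=w=z+\theta^{-1}(d-z)$. Thus $y\circ z=v=z+\theta^{-1}(y-z)$, and (2) gives $y=z=v$. So $C_3$ is idempotent and $C_4\in T_d$.

If $v=\infty_d$, then $d=\theta y+z$ and $u+z=w=(1-\theta)x+d$. Thus $x\circ y=u=x+\theta(y-x)$, and (2) gives $x=y=u$. So $C_1$ is idempotent and $C_2\in T_d$.

Neither configuration lies in $Q$, since $T_d$ was removed.

*$F$ is a cycle.* By Lemma 7, $x=\infty_d$ and $z=\infty_{d'}$ for some $d,d'\in D$. The cells $C_1,C_3$ give $\theta u+v=d+d'$. The cells $C_2,C_4$ give $(1-\theta)(\theta u+v)=d-\theta d'$. Hence $d'=\theta d$, a contradiction. ∎

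**Proof of Theorem 1.** Taking alternate points on the orbits of $\theta$, we can choose $D$ of any size up to $(q-1)/2$. So an MN quasigroup of order $7q+r$ exists whenever $q$ is an admissible order and $r\le(q-1)/2$ is the order of an MN quasigroup. We may use $r=1$ and, by Theorem A, $r=9$, $r=13$ or any odd $r$ from 17 to 57.

By Theorem A it suffices to treat $n\equiv2\pmod4$. If $n\ge640$, let $q$ be the largest integer coprime to 6 with $q\ne385$ and $7q+17\le n$. Then $q\ge89$ and $r=n-7q\ge17$ is odd. We have $r\le43$, unless $q=383$, in which case $r\le57$. So the construction applies.

For smaller $n\equiv 2\pmod 4$ use the following values of $q$.

| $n$ | $q$ | $n$ | $q$ |
|---|---|---|---|
| 422–442 | 59 | 534–546 | 73 |
| 446–454 | 61 | 554, 562–590 | 79 |
| 458–470 | 63 | 594–622 | 83 |
| 474–486 | 65 | 626–634 | 85 |
| 490–502 | 67 | 638 | 91 |
| 506–530 | 71 | | |

The remaining orders $550=2\cdot5^2\cdot11$ and $558=2\cdot3^2\cdot31$ are covered by Theorem A. ∎

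## 4. The extension theorem

The next theorem enlarges a quasigroup, and can delete a chosen cell from it, without creating a non-elementary configuration. We first build a skeleton containing all cells that meet the given quasigroup. The remaining constraints are then sparse enough for (Q4).

**Theorem 10.** *Let $R$ be a quasigroup of order $r$. Let $E$ be empty or consist of one cell $(r_1,r_2,r_3)$ of $R$ with $r_3\notin\{r_1,r_2\}$. Let $q$ be sufficiently large in terms of $r$, and let $Q_t$, $t\in\mathbb Z_{17}$, be quasigroups of order $q$.*

*(a) There is a quasigroup on the disjoint union of $R$ and the $Q_t$ that contains $R\setminus E$ and every $Q_t$, and in which each non-elementary configuration lies in $R\setminus E$ or in some $Q_t$.*

*(b) Suppose that $R$ is a loop with identity $1$, that $r\ge5$, and that $1$ does not occur in $E$. Suppose that each $Q_t$ is MN and satisfies*
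$$y(xy)\ne x\quad\text{whenever }x\ne y. \tag{3}$$
*Then there is a loop on the same set that contains $R\setminus E$, and in which each non-elementary configuration lies in $R\setminus E$.*

*Proof.* We treat both parts together. The ideal points are those of $R$, and the fibres are $A_t=\{t\}\times\mathbb Z_q$.

### Step 1: flags

Let $D$ be a set of powers of 2, of size $r$ in (a) and $r-1$ in (b), chosen independently of $q$. Let $c_t\in\{0,\dots,16\}$ represent $t$. The *flags* of index $t$ and *label* $d\in D$ are the triples
$$\big((t,p),\ (t+1,p+d),\ (t+4,p+2d+c_t)\big),\qquad p\in\mathbb Z_q .$$
For each label, every ordinary point occurs in exactly one flag in each coordinate. For large $q$ we also have:

**(F1)** Two distinct points lie in at most one flag. Indeed, $\pm1,\pm3,\pm4$ are distinct modulo 17, so the two fibres determine the index and the coordinates. The points then determine the label.

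**(F2)** Let $x\in A_t$, $y\in A_{t+1}$ and $z\in A_{t+4}$. If each of the pairs $\{x,y\}$, $\{y,z\}$, $\{x,z\}$ lies in a flag, then these flags coincide. Indeed, their labels satisfy $d+d'=2d''$, which for powers of 2 forces $d=d'=d''$.

In (a), choose bijections $\alpha,\beta,\gamma:D\to R$. In (b), choose $s\in R\setminus\{1\}$ not occurring in $E$, and bijections $\alpha,\beta:D\to R\setminus\{1\}$ and $\gamma:D\to R\setminus\{s\}$ with
$$\alpha^{-1}(s)=\beta^{-1}(s). \tag{4}$$

If $E\ne\varnothing$, also arrange that $(\alpha(d_0),\beta(d_0),\gamma(d_0))=(r_1,r_2,r_3)$ for some label $d_0$. Fix a flag $\Phi=(x_0,y_0,z_0)$ of index 0 and label $d_0$, and call its points *special*. If $E=\varnothing$, ignore all references below to $\Phi$ and to special points and cells.

### Step 2: placing the $Q_t$

Let $H_t$ be the graph on $A_t$ joining two distinct points if each shares a flag with the same third point. It has maximum degree at most $36r^2$, and it is invariant under translations of $\mathbb Z_q$.

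Choose any $f\in Q_t$. Let $G_t$ join distinct $p',p''\in Q_t$ if $f,p',p''$, in some order, form a cell. Its maximum degree is at most 6.

By (Q6), identify the points of $Q_t$ with $A_t$ so that $G_t$ and $H_t$ are edge-disjoint. If $A_t$ has a special point, translate the identification so that this point is $f$.

### Step 3: the skeleton

Let $K$ consist of $R\setminus E$, the cells of all the $Q_t$, and the following cells.

- *Flag cells.* Each flag $(x,y,z)\ne\Phi$, with label $d$, contributes $(\alpha(d),y,z)$, $(x,\beta(d),z)$ and $(x,y,\gamma(d))$.
- *Special cells.* These are $(x_0,r_2,r_3)$, $(r_1,y_0,r_3)$ and $(r_1,r_2,z_0)$. They have index 0.

In (b), also replace each ordinary cell $(p,p,p)$ by the three *double cells*
$$(1,p,p),\qquad(p,1,p),\qquad(p,p,s).$$

Then $K$ is a partial quasigroup. In each pair of coordinates it covers exactly once every pair involving an ideal point, and every pair within a fibre. The only pairs from distinct fibres that it covers are those of the flags other than $\Phi$. In (b), the point $1$ acts as an identity.

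We shall use the following facts.

- Two flag cells with the same two ordinary points are equal, by (F1).
- No flag cell contains two special points, again by (F1).
- Two special cells meeting the same fibre are equal.
- In (b), special cells contain neither $1$ nor $s$.

### Step 4: configurations in the skeleton

**Claim.** *Every configuration in $K$ that has both ordinary and ideal entries is elementary.*

Suppose that one is not. In (b) this implies $1\notin\{x,y,z\}$.

First we show that its four cells are distinct. Otherwise Lemma 6 gives $C_1=(x,x,u)$, $C_2=(u,x,w)$ and $C_4=(x,u,w)$, with $u\ne x$.

- If $x,u$ are both ordinary, they lie in one fibre. Then all entries are ordinary, a contradiction.
- If both are ideal, then $C_2=C_4=(r_1,r_2,z_0)$, contrary to $u\neq x$.
- Otherwise $p\rho=\rho p$ for an ordinary $p\in A_t$ and an ideal $\rho$. In (b) we have $\rho\ne1$, since ordinary points square to $s$. But $p\rho\in A_{t+4}$, unless $p=x_0$ and $p\rho\in R$. Likewise $\rho p\in A_{t+3}$, unless $p=y_0$ and $\rho p\in R$. So $p\rho\ne\rho p$.

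Thus the cells are distinct. There are four cases.

**Case 1: at least two cells are ordinary.** Five entries then lie in one fibre, so both cells through the ideal position are double cells. The point $1$ is never the symbol of a double cell, so it cannot occupy $u$, $v$ or $w$. The ideal entry is therefore $s$. It is the symbol of both its cells, so $w=s$, $u=z$ and $v=x$. Hence $y(xy)=x$. By (3), $x=y$. But then $u=s$, a contradiction.

**Case 2: exactly one cell $C$ is ordinary.** Let $C$ lie in $A_t$. At least two of the three positions off $C$ are ideal. Choose two such positions. The cell containing them is special, so it meets $C$ in the special point $f$ of $A_t$. Let $p',p''$ be the other entries of $C$, and let $p$ be the entry in the third position off $C$.

If $p$ is ideal, the remaining two cells are special and meet $A_t$, so they are equal. Hence $p$ is ordinary. The remaining two cells take their ideal entries from a special cell, so they are flag cells. Their ordinary points are $\{p,p'\}$ and $\{p,p''\}$. Since they are distinct, $p'\ne p''$. Now $p'p''$ is an edge of both $G_t$ and $H_t$, a contradiction.

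**Case 3: no cell is ordinary or double.** Every nontrivial component of $F$ is then a cycle, or a path whose ends are special cells. Apply Lemma 7 to one such component.

First suppose that its edges lie in $\{x,w,z\}$.

- A single edge would join two equal special cells.
- A path of two edges would contain a flag cell through two special points.
- If all three edges occur, then $C_1=(x_0,r_2,r_3)$, $C_3=(r_1,y_0,r_3)$, $C_2=(r_3,y_0,w)$ and $C_4=(x_0,r_3,w)$. By (F2), the last two cells come from $\Phi$. But $\Phi$ contributes no flag cells.

So the edge set is $\{u,y,v\}$ or $\{u,y,v,w\}$. Write $x=\alpha(d)$ and $z=\beta(d')$. The flag cells $C_1,C_3$ have indices $t,t+1$ for some $t$. In $\mathbb Z_q$-coordinates they give
$$v-u=2d'-d+c_{t+1}-c_t .$$
On the other hand, $C_2$ and $C_4$ give $v-u=2d'-d$. Indeed, if $w$ is ordinary, they have a common index $t'$, and $w=u+2d'+c_{t'}=v+d+c_{t'}$. If $w$ is ideal, then $u=x_0$, $v=y_0$ and $d=d'=d_0$. Thus $c_{t+1}=c_t$ in $\mathbb Z_q$, a contradiction.

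**Case 4: no cell is ordinary, and some cell $C$ is double.** Let $p$ be the repeated point of $C$, and let $C'$ be the other cell through its ideal position. Since $C'$ contains $1$ or $s$, it is not special. So it has zero or two ordinary entries.

Suppose it has none. The remaining two cells both contain $p$, and they share one further position, with entry $p'$. If $p'$ is ideal, they are equal special cells. If $p'\ne p$ is ordinary, they are equal flag cells. So $p'=p$, and all cells except $C'$ are double. One of the positions $x,y,z$ lies in $C'$. It is then an ideal row or column of a double cell, so it holds $1$, a contradiction.

So $C'$ has two ordinary entries, and $F$ is a 4-cycle. The ideal positions are one of the following pairs.

- *$\{x,z\}$.* The double cell forces $x=1$ or $z=1$.
- *$\{y,w\}$.* As $y\ne1$, the cells $C_1,C_3$ are flag cells and $w=s$. Hence $u=z$ and $v=x$. Then $C_1,C_3$ have the same two ordinary points, so they are equal.
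- *$\{u,v\}$.* Writing bars for fibres, we have
$$(\bar y-\bar x)+(\bar w-\bar z)=(\bar w-\bar x)-(\bar z-\bar y).$$
The left side is $1$ if $u=1$, is $3$ if $u=s$, and is $4$ otherwise. The right side is $-1$ if $v=1$, is $4$ if $v=s$, and is $3$ otherwise. So one of $u,v$ is $s$ and the other lies outside $\{1,s\}$. If $v=s$, then $y=z$ and the flag cells are $(x,y,u)$, $(u,y,w)$, $(x,v,w)$. If $u=s$, then $x=y$ and they are $(x,z,v)$, $(u,z,w)$, $(x,v,w)$. Either way, (F2) shows that they have a common label $d$. Thus $u=\alpha(d)$ and $v=\beta(d)$, contradicting (4).

This proves the Claim.

### Step 5: completing the skeleton

Let $(\mathbb Z_{17},*)$ be the MN quasigroup $Q_{4,8}$, so that $t*(t+1)=t+4$. The *blocks* are the sets $A_i\times A_j\times A_{i*j}$ with $i\ne j$. We fill them one at a time.

In the current block, *prescribe* the flags other than $\Phi$ that lie in it. They form a partial Latin square using each row, column and symbol at most $r$ times. *Forbid* any other triple $C$ of the block that, with three cells already placed, forms a configuration having an ideal entry.

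At most $12r$ forbidden triples have two given coordinates. To see this, choose the place of $C$ among the four cells, an ideal position among the three positions off $C$, and the entry at that position. There are $4\cdot3\cdot r$ choices. The two other cells through the known positions of $C$ link the three positions off $C$ in a path. So the chosen entry determines the other two entries off $C$. The last cell then determines the missing coordinate of $C$.

By (Q4), the block contains a Latin square that includes the prescribed flags and avoids the forbidden triples. Add its cells, except for the prescribed flags. When all blocks are filled, every pair is covered exactly once. We obtain a quasigroup, and in (b) a loop.

Consider a non-elementary configuration in it. If all its entries are ideal, it lies in $R\setminus E$. If all are ordinary, it projects to a configuration in $(\mathbb Z_{17},*)$, and so lies in one $Q_t$. In (b) this is impossible, since $Q_t$ is MN.

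Otherwise it has both kinds of entry, and by the Claim it uses a cell in some block. Suppose that two of $C_1,\dots,C_4$ lie in the same block. The three fibres of a block are distinct, so the shared position is the same coordinate of both cells. It is therefore $x$, $z$ or $w$, and the unique ideal position is $z$, $x$ or $y$ respectively. In these three cases the two ordinary entries of $C_3$, $C_1$ or $C_1$, respectively, lie in one fibre. That cell is therefore double, and one of $x,y,z$ is $1$. This is a contradiction.

So the last-filled block used by the configuration supplies exactly one of its four cells. That cell was forbidden. This final contradiction proves the theorem. ∎

## 5. Proofs of Theorems 2, 3 and 4

Call a quasigroup *lean* if all its associative triples are elementary.

**Iteration.** Suppose that lean quasigroups suitable as the $Q_t$ in Theorem 10 exist for all large $q\equiv q^*\pmod M$. Let $R$ have order $r$, and let $X$ be a set of its cells, each eligible to form the set $E$.

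Choose $j$ with $jM\ge|X|$. Apply Theorem 10 a total of $jM+1$ times, each time to the preceding output. Delete the cells of $X$ one at a time, and afterwards take $E=\varnothing$. The result contains $R\setminus X$, and all its non-elementary configurations lie in $R\setminus X$.

By varying $q$ in the last step, we obtain every sufficiently large order congruent to $r+17q^*$ modulo $17M$. Hence starting quasigroups of $17M$ consecutive orders yield **all** sufficiently large orders.

**Proof of Theorem 4.** For large $r$, add isolated idempotent points to $P$ to get $P'$ of order $r$. Complete $P'$ to a quasigroup $R$ by (Q4). Every cell of $R$ whose symbol equals its row or column already lies in $P'$. So we may iterate Theorem 10(a) with $X=R\setminus P'$, taking the $Q_t$ from Theorem 1. All non-elementary configurations of the result lie in $P'$, and hence in $P$. ∎

**Proof of Theorem 2.** In $Q_{a,b}$ we have
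$$y\circ(x\circ y)=y+\lambda(1-\mu)(x-y)\qquad\text{for some }\lambda,\mu\in\{a,b\}.$$
So (3) can fail only if some $\lambda(1-\mu)=1$. Over $\mathbb F_p$ this excludes $O(p)$ pairs $(a,b)$. By (Q1), MN quasigroups satisfying (3) exist for all primes $p\ge p_0$, for some $p_0$. Direct products preserve (3). So they exist for every order $q\equiv1\pmod M$, where $M$ is the product of the primes below $p_0$.

Take a set of size $r\ge6$ containing $1$, and a cyclic permutation $\pi$ of its other $r-1$ points. By (Q5), the cells $(1,x,x)$ and $(x,1,x)$ for all $x$, together with $(x,\pi x,1)$ for $x\ne1$, extend to a loop $R$. Iterate Theorem 10(b), with $X$ the set of cells of $R$ not containing $1$. This gives loops of all large orders.

Suppose that one of them has a non-elementary configuration. Its cells lie in $R$ and all contain $1$, while $x,y,z\ne1$. So $u=v=1$ and $z=w=x$. But also $z=\pi y=\pi^2x\ne x$, a contradiction. ∎

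For Theorem 3 we need one more observation. In Theorem 10(a) with $E=\varnothing$, the local units of each point lie in its own part. By (1), every elementary triple lies in one part. Thus the resulting quasigroup $Q$ satisfies
$$a(Q)=a(R)+\sum_t a(Q_t). \tag{5}$$

**Proof of Theorem 3(a).** Call a quasigroup *tight* if $a(Q)=2n-i$.

Suppose that the maps $e:y\mapsto e_y$ and $f:y\mapsto f_y$ are bijections. By (1), the elementary triples are $(e_y,y,f_y)$ and $(f^{-1}(y),y,e^{-1}(y))$. For a given $y$ these coincide exactly when $y$ is idempotent. So there are $2n-i$ elementary triples. Conversely, (Q3) shows that in a tight quasigroup every translation has a fixed point, so $e,f$ are bijections. Therefore *a quasigroup is tight if and only if it is lean and $e,f$ are bijections.*

Let $S(n)$ be the set of values of $n-i$ attained by tight quasigroups of order $n$. In a tight quasigroup, $e$ and $f$ permute the non-idempotent points without fixed points. So $1\notin S(n)$. If there were exactly two such points $p,p'$, then $e_p=p'$ and $f_{p'}=p$ would give $p=p'p=p'$. So $2\notin S(n)$.

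For $k\ge3$, let $P_k$ be the partial quasigroup on $\mathbb Z_k$ with cells $(y+1,y,y)$ and $(y,y+1,y)$. Its maps $e,f$ are bijections. Its configurations have $u\in\{x,y\}$ and $v\in\{y,z\}$, so they are elementary. Theorems 1 and 4 now give:

(i) For each fixed $k\notin\{1,2\}$, we have $k\in S(n)$ for all large $n$.

Multiplying the order-8 quasigroup of (Q3) by MN quasigroups gives tight quasigroups without idempotents of all large orders divisible by 8. Fix $i$. For large $r$, use (Q4) to complete the union of $P_{r-i}$ and $i$ isolated idempotent points. Iterate Theorem 10(a), with these idempotent-free quasigroups as the $Q_t$, deleting all cells added in the completion. This gives:

(ii) For each fixed $i\ge0$, we have $n-i\in S(n)$ for all large $n$.

Let $g(n)$ be the greatest length of a run of consecutive integers in $[3,n]\setminus S(n)$, with $g(n)=0$ if this set is empty. By (i), fix 17 consecutive values of $r$ with $\{3,4,5\}\subseteq S(r)$. Write $n=17q+r$ with one of these values.

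There is a constant $N$ such that for $n\ge N$ we have $\{0,3,q\}\subseteq S(q)$ and $[17q+5,n]\subseteq S(n)$, and Theorem 10 applies. By (5),
$$S(n)\supseteq S(q)+\{0,q,\dots,16q\}+\{3,4,5\}.$$
The sum of the first two sets contains $0$ and $17q$, and its missing runs between them have length at most $\max(g(q),2)$. Adding $\{3,4,5\}$ shortens each missing run by two, or removes it. Hence
$$g(n)\le\max(g(q)-2,\,0).$$
Repeat until the order is below $N$, where $g<N$. The number of repetitions tends to infinity with $n$. So $g(n)=0$ for large $n$. ∎

**Proof of Theorem 3(b).** Call $a(Q)-|Q|$ the *excess* of $Q$. It is additive in (5).

Every fixed $b\ge0$ is an excess at all large orders. Indeed, take $b$ disjoint configurations, each on six distinct points, and add all idempotent cells. This partial quasigroup has exactly $b$ non-elementary configurations, so Theorem 4 applies.

Put $n_0=n$ and $n_j=17n_{j+1}+r_j$ with $419\le r_j\le435$, stopping at the first $n_J<N$. Choose the constant $N$ so large that, for $j<J$, we have $n_{j+1}\ge n_j/18\ge419$ and Theorem 10(a) applies with an MN quasigroup $R$ of order $r_j$.

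A part of order $n_j$ can be filled with an MN quasigroup, of excess 0, or with a group, of excess $h_j=n_j^3-n_j$. If $j<J$, it can instead be *split* by Theorem 10(a) into $R$ and 17 parts of order $n_{j+1}$.

For large $n$ we have $J\ge4$, $h_3\ge10^{-12}n^3$ and $h_j\le6000h_{j+1}$. So the greedy algorithm writes each integer in $[0,h_3]$ as
$$b+\sum_{j=4}^J b_jh_j,\qquad 0\le b_j\le6000,\quad 0\le b<N^3.$$
Split completely down to depth 4, and give one part at that depth excess $b$. At each depth $j\ge4$, fill $b_j$ parts with groups, split 1000 other parts if $j<J$, and fill the rest with MN quasigroups. Each such depth has at least $17000$ parts, so this is possible. The result has the required excess. ∎

## 6. Proof of Theorem 5

**Counting.** For large $n$, choose $k$ with $13^k\le n^{1/3}<13^{k+1}$. Write
$$n=N+r,\qquad N=7\cdot13^k\,w,\qquad w\equiv1\pmod 6,\qquad 419\le r<419+42\cdot13^k .$$
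Then $w\geq r$, and Lemma 8 gives an admissible $W$ of order $w$. Build $B$ and $Q$ as in Section 3, with $A=\mathbb F_{13}^k\times W$, with $g=(1,0,\dots,0)$, and with an $r$-subset $D$ of $\{(1,0,\dots,0)\}\times W$.

For $1\le l\le k$, build $B^{(l)}$ and $Q^{(l)}$ in the same way from $\mathbb F_{13}^l$, using $g=(1,0,\dots,0)$ and $D=\{g\}$. Put $m_l=|B^{(l)}|=7\cdot13^l$. Coordinate projection, with all ideal points identified, maps cells of $Q$ to cells of $B^{(l)}\cup Q^{(l)}$.

Call a cell of $B^{(l)}$ *free* if it is neither idempotent nor in $T_g$. Exactly $2m_l$ cells are not free. By Proposition 9, no configuration in $B^{(l)}\cup Q^{(l)}$ contains a free cell.

The *level* of a cell of $B$ is the least $l$, if any, for which its projection is free. The cells of level $l$ all belong to $Q$. They split into Latin subsquares of order $N/m_l$, each the preimage of a free cell. Replace all these subsquares, independently, by arbitrary Latin squares on the same rows, columns and symbols.

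The result is MN. Indeed, suppose that a configuration uses a replaced subsquare, and let $l$ be the least level of such a subsquare that it uses. The configuration projects to one in $B^{(l)}\cup Q^{(l)}$ that contains a free cell, which is impossible.

Let $s_l$ be the number of cells of level $l$. Then $\sum_l s_l\ge N^2(1-2/m_k)$ and $\sum_{j>l}s_j\le2N^2/m_l$. The second inequality gives $\sum_l(l-1)s_l\le N^2/42$. By (Q7), the logarithm of the number of quasigroups obtained is at least
$$\sum_l s_l\Big(\log\frac N{m_l}-2\Big)\ \ge\ N^2\Big(1-\frac2{m_k}\Big)\log N-N^2\log C,$$
where $C=91e^2\,13^{1/42}<715$. The right side is $n^2(\log n-\log C-o(1))$. This proves the bound $(n/720)^{n^2}$.

By the second part of (Q7), almost all MN quasigroups therefore have trivial autoparatopism group.

**Prescribed groups.** Let $G$ be a finite group. It acts, by permuting coordinates, on the $|G|$-th direct power $U$ of an MN quasigroup of order 9. Some $u_0\in U$ has trivial stabiliser.

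By the first part, choose an MN quasigroup $V$ of large prime order $q>|U|$ with no nontrivial automorphism. Assign distinct Latin squares $L_O$ on $V$ to the $G$-orbits $O$ of ordered pairs of distinct points of $U$. On $U\times V$ define
$$(u,x)(u,y)=(u,xy),\qquad (u,x)(v,y)=(uv,\,L_O(x,y))\quad\text{for }(u,v)\in O.$$
Projection to $U$ shows that this quasigroup is MN. The group $G$ acts faithfully on it by automorphisms.

The nonempty preimages of points under a homomorphism $V\to U$ have equal size. As $q>|U|$ is prime, every such homomorphism is constant. So each automorphism of $U\times V$ permutes the copies $\{u\}\times V$. Since $V$ has no nontrivial automorphism, it has the form $(u,x)\mapsto(\varphi u,x)$.

The $L_O$ are distinct, so $\varphi$ preserves every orbit $O$. After composing with an element of $G$, we may assume $\varphi u_0=u_0$. For each $v\ne u_0$, the pairs $(u_0,v)$ and $(u_0,\varphi v)$ then lie in the same orbit. Since $u_0$ has trivial stabiliser, $\varphi v=v$. Hence the automorphism group is exactly $G$. ∎
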